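# A short proof of the Cowan–Moameni ground state principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational principle of Cowan and Moameni produces solutions of supercritical elliptic equations inside an invariant convex set. We prove it from one application each of the Cauchy–Schwarz and Hölder inequalities, followed by one weak limit. No functional is differentiated and no critical point theorem is used. Earlier proofs need the convex set to be a cone. Ours covers general closed convex sets, as in the original statement, and computes the mountain pass level. We also give short, complete proofs of the resulting existence and symmetry breaking theorems on annular domains and for Hénon equations.

## 1. The theorem and its earlier proofs

Let $\Omega\subset\mathbb R^N$ be a domain and let $p>2$. Let $a\ge0$ be measurable and not identically zero. Let $\lambda\ge0$, with $\lambda>0$ if $\Omega$ is unbounded. Put $H=H^1_0(\Omega)$ and
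$$
\langle u,v\rangle=\int_\Omega(\nabla u\cdot\nabla v+\lambda uv),\qquad
\|u\|^2=\langle u,u\rangle,\qquad
|u|_q^q=\int_\Omega a|u|^q .
$$
Write $L^q_a=L^q(\Omega,a\,dx)$ and $V=H\cap L^p_a$. We consider
$$
-\Delta u+\lambda u=a|u|^{p-2}u,\qquad u\in V, \tag{P}
$$
with energy $I(u)=\frac12\|u\|^2-\frac1p|u|_p^p$.

Let $K\subset H$ be closed and convex, with the following two properties.

**(i) Compactness.** $K\subset L^p_a$, and every $H$-bounded sequence in $K$ has a subsequence converging in $L^p_a$.

**(ii) Invariance.** For each $u\in K$ there is $Tu\in K$ such that
$$
\langle Tu,\eta\rangle=\int_\Omega a|u|^{p-2}u\,\eta\qquad\text{for all }\eta\in V. \tag{1}
$$

Equation (1) has at most one solution in $V$. Hence $T(tu)=t^{p-1}Tu$ whenever $t\ge0$ and $u,tu\in K$. The fixed points of $T$ are exactly the weak solutions of (P) in $K$.

The mountain pass level of $K$ is
$$
c=\inf_{\gamma\in\Gamma}\max_{[0,1]}I\circ\gamma ,
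$$
where $\Gamma$ is the set of $V$-continuous paths $\gamma:[0,1]\to K$ with $\gamma(0)=0\ne\gamma(1)$ and $I(\gamma(1))\le0$.

**Theorem 1** (cf. [CM, Theorem 2.1]). *Let $K$ be closed and convex and satisfy* (i) *and* (ii), *and suppose $c<\infty$. Then $c>0$, and* (P) *has a weak solution $\tilde u\in K$ with $I(\tilde u)=c$.*

Such a solution is called a *$K$-ground state*.

The condition $c<\infty$ is tacit in [CM], and the conclusion $I(\tilde u)=c$ plainly requires it. It says that $0\in K$ and that $I(e)\le0$ for some $e\in K\setminus\{0\}$. Neither part can be dropped, even for bare existence. Indeed, if $u_0\neq0$ solves (P), the sets $\{tu_0:t\ge2\}$ and $\{tu_0:0\le t\le\frac12\}$ satisfy (i) and (ii) but contain no nonzero solution.

### Earlier proofs

Cowan and Moameni [CM] extend $I$ by $+\infty$ outside $K$ and verify a nonsmooth Palais–Smale condition. They apply Szulkin's mountain pass theorem [S], and then use (ii) to turn a variational inequality into the equation. Their statement concerns convex sets, but their proof dilates elements of $K$. It also uses the bound $|u|_p\le C\|u\|$ on $K$, which follows from (i) when $K$ is a cone.

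Boscaggin, Colasuonno, Noris and Weth [BCNW2, §2.1] restate the theorem for cones, with the existence of $e$ as a hypothesis. They note that they believe the cone assumption is needed for the Palais–Smale argument. Their earlier paper [BCNW1] treats a particular cone by a descent flow.

The simplest argument I know is that of Le [L, §5], again for a particular cone. Gladiali and Grossi [GG] follow the same scheme. One minimizes the Rayleigh quotient on the cone and differentiates it along the segment from the minimizer $u$ to a multiple of $Tu$. The resulting variational inequality is then combined with (1). This works for any convex cone, but it relies on homogeneity to obtain the minimizer.

### What is new

1. For cones, the first variation and the variational inequality are eliminated. A maximizer of $|u|_p/\|u\|$ solves the equation, up to scaling, because it gives equality in the Cauchy–Schwarz inequality.
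2. The same two inequalities prove Theorem 1 for every closed convex $K$, a case that the arguments above do not reach. They also give a formula for $c$ and show that $K$ contains the whole ray through $\tilde u$.
3. In the applications, (ii) follows from a two-point maximum principle. This avoids differentiating the equation and the singular potential that results.

The key inequality (3) below is the classical monotonicity of the nonlinear power method; see Boyd [B], and [HL, E] for inverse iteration. The contribution here is to use it in place of critical point theory on an invariant set.

Section 2 is the entire proof of Theorem 1. Section 3 reproves Theorems 4.1, 5.1, 6.1 and 8.1 of [CM], including the verification of (i) and (ii). The further applications in Sections 7 and 9 of [CM] are not revisited.

## 2. Proof of Theorem 1

For $u\in V\setminus\{0\}$ put $R(u)=|u|_p/\|u\|$.

**Step 1: $T$ does not decrease $R$.** Let $u\in K$ with $|u|_p>0$. Test (1) with $u$ and with $Tu$. The Cauchy–Schwarz and Hölder inequalities give
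$$
|u|_p^p=\langle Tu,u\rangle\le\|Tu\|\,\|u\|,\qquad
\|Tu\|^2\le|u|_p^{p-1}|Tu|_p . \tag{2}
$$
Thus $Tu\neq0$ and
$$
R(u)\le\frac{\|Tu\|}{|u|_p^{p-1}}\le R(Tu). \tag{3}
$$
If $R(Tu)=R(u)$, equality holds in Cauchy–Schwarz, so $Tu$ is a positive multiple of $u$.

*For a cone, this already gives a solution.* By (i), $R$ attains its maximum on $K\setminus\{0\}$ at some $w$. Then $R(Tw)=R(w)$, so a positive multiple of $w$ is fixed by $T$. The next two steps treat general $K$ and identify the level.

**Step 2: the solution.** Put
$$
Q(u)=\frac{|u|_p^p}{\|u\|^2}=R(u)^p\|u\|^{p-2},\qquad
A=\{u\in K\setminus\{0\}:Q(u)>1\},\qquad M=\sup_A R .
$$
Every path in $\Gamma$ ends at a point where $Q\ge p/2$, hence in $A$. So $A\ne\emptyset$ and $M\in(0,\infty]$.

Let $u\in A$. By (2), $\|Tu\|\ge Q(u)\|u\|>\|u\|$. Together with (3), this gives $Q(Tu)\ge Q(u)$. By induction,
$$
T^ku\in A,\qquad R(T^ku)\ge R(u),\qquad \|T^ku\|\ge Q(u)^k\|u\|\to\infty .
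$$
We can therefore choose $v_j\in A$ with $R(v_j)\to M$ and $\|v_j\|\ge j$.

Let $w_j=v_j/\|v_j\|$. Since $K$ is convex and contains $0$, we have $tw_j\in K$ for $0\le t\le j$. By (i) and the local Rellich theorem, a subsequence of $(w_j)$ converges to some $w$ weakly in $H$, almost everywhere, and in $L^p_a$. Hence $|w|_p=M<\infty$ and $\|w\|\le1$. Since $K$ is weakly closed, $tw\in K$ for all $t\ge0$.

For large $t$ we have $tw\in A$, and so
$$
M\le R(tw)\le R(T(tw))\le M .
$$
Thus $\|w\|=1$, and by Step 1, $Tw$ is a multiple of $w$. Since $\langle Tw,w\rangle=M^p$, we get $Tw=M^pw$. Put
$$
\rho=M^{-p/(p-2)},\qquad \tilde u=\rho w\in K .
$$
Then $T\tilde u=\rho^{p-1}M^pw=\tilde u$, so $\tilde u$ solves (P).

**Step 3: the level.** If $u\in A$, then $1<Q(u)\le(\|u\|/\rho)^{p-2}$, so $\|u\|>\rho$. Every path in $\Gamma$ therefore contains a point $u$ with $\|u\|=\rho$. This point is not in $A$, so $I(u)\ge(\frac12-\frac1p)\rho^2$.

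Conversely, the ray through $\tilde u$ lies in $K$. Along it, $I(t\tilde u)=\rho^2(t^2/2-t^p/p)$ is largest at $t=1$ and negative for large $t$. Hence
$$
c=I(\tilde u)=\Big(\frac12-\frac1p\Big)M^{-2p/(p-2)}>0. \qquad\blacksquare
$$

**Remark 2.** Every $K$-ground state $u$ satisfies $|u|_p^p=\|u\|^2=\rho^2$, so $R(u)=M$. If $K$ is a cone, every element with $R>0$ has a multiple in $A$. In that case every ground state maximizes $R$ on $K\setminus\{0\}$.

## 3. Existence and symmetry breaking

Let $N=2n$ and write $x=(y,z)\in\mathbb R^n\times\mathbb R^n$. Put
$$
r=|x|,\qquad \theta(x)=\arctan\frac{\min(|y|,|z|)}{\max(|y|,|z|)}\in[0,\pi/4]\quad(x\ne0).
$$
The level sets of $(r,\theta)$ are the orbits of the group $G$ generated by $O(n)\times O(n)$ and the exchange of $y$ and $z$.

Fix a sign $\pm$. Write $x\preceq x'$ if $x=x'=0$, or if $|x|=|x'|>0$ and $\pm\theta(x)\le\pm\theta(x')$. Call a Borel function $f:\mathbb R^N\to[0,\infty]$ *monotone* if $f(x)\le f(x')$ whenever $x\preceq x'$. Such functions are $G$-invariant. Functions on $\Omega$ are extended by zero.

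Let $K_\pm$ be the set of $u\in H$ that have a monotone representative. These are the cones of [CM], defined there by the sign of $u_\theta$. They are convex. They are closed because an upper limit of monotone functions is monotone.

We consider four cases, with $\alpha>0$ and $N\ge4$ in the last two.

| Case | $\Omega$ | $\lambda$ | Weight | Cone $K$ | Exponents |
|---|---|---|---|---|---|
| A− | $\{g_1(\theta)<r<g_2(\theta)\}$ | $0$ | $a(r,\theta)$ | $K_-$ | $2<p<\frac{2N+4}{N-2}$ |
| A+ | annulus centered at $0$ | $0$ | $a(r,\theta)$ | $K_+$ | $2<p<\infty$ |
| B | unit ball | $0$ | $r^\alpha$ | $K_+$ | $2<p<\frac{2N+2\alpha}{N-2}$ |
| C | $\mathbb R^N$ | $1$ | $r^\alpha$ | $K_+$ | $\frac{2N+2\alpha-4}{N-2}<p<\frac{2N+2\alpha}{N-2}$ |

In case A−, $\Omega$ is smooth and bounded, $0<g_1<g_2$, $g_1$ is nondecreasing and $g_2$ is nonincreasing on $[0,\pi/4]$. The upper bound on $p$ is $\infty$ if $N=2$. In cases A±, $a$ is positive and Hölder continuous on $\overline\Omega$, and $\pm a$ is nondecreasing in $\theta$. Thus $1_\Omega$ and $a1_\Omega$ are monotone in all four cases.

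Let
$$
\beta=\inf_{u\in H\setminus\{0\}}\frac{\|u\|^2}{\int_\Omega u^2/r^2},
$$
which is positive by the Hardy or Poincaré inequality.

**Theorem 3** (cf. [CM, Theorems 4.1, 5.1, 6.1, 8.1]). *In each case a $K$-ground state exists, and every $K$-ground state is a positive classical solution of* (P). *In cases A+ (with $a$ radial), B and C, every $K$-ground state is nonradial if*
$$
p-2>4(N+2)/\beta .
$$

In case B, $\beta=(N-2)^2/4$, so the condition reads $p>2+16(N+2)/(N-2)^2$.

We use the following standard linear theory [GT, Chapters 6, 8 and 9]. Let $v\in H$ solve $-\Delta v+\mu v=f$ with $\mu\ge0$. If $f$ is in $L^m$ on bounded sets for some $m>N$, then $v$ is locally Hölder continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. For bounded $\Omega$ we also have $\|v\|_{L^\infty}\le C\|f\|_{L^m}$. If in addition $f$ is locally Hölder continuous, then $v\in C^2(\Omega)$.

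The ideas of reducing the dimension, iterating within the cone, and perturbing by a harmonic of degree four come from [CM]. Doubling variables in a maximum principle is a classical device; see, for example, [K].

### 3.1. Compactness

*Case A−.* Let $\Omega\subset\{\delta<r<L\}$ with $\delta>0$. Write a $G$-invariant $u\in H$ as $U(|y|,z)$, and let $D=(\delta/2,L)\times\{|z|<L\}\subset\mathbb R^{n+1}$. This cylinder covers the half $|y|\ge|z|$ of $\Omega$, and the Jacobian $|y|^{n-1}$ lies between positive constants on it. Hence
$$
|u|_p\le C\|U\|_{L^p(D)},\qquad \|U\|_{H^1(D)}\le C\|u\|.
$$
Rellich's theorem on $D$ gives (i) for $p<\frac{2(n+1)}{n-1}=\frac{2N+4}{N-2}$.

*The other cases.* Set $\alpha=0$ in case A+. On $G$-invariant functions, $dx$ is a constant multiple of $r^{2n-2}(\sin2\theta)^{n-1}d\sigma$, where $d\sigma=r\,dr\,d\theta$ is planar area.

For $u\in K_+$, consider $W=r^{n-1}u$ on the planar sector $\Sigma=\{\pi/8<\theta<\pi/4\}$. The planar Sobolev inequality gives, for $2\le m<\infty$,
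$$
\|W\|^2_{L^m(\Sigma)}\le C\|W\|^2_{H^1(\Sigma)}\le C\int_\Omega\Big(|\nabla u|^2+u^2+\frac{u^2}{r^2}\Big)\le C\|u\|^2 . \tag{4}
$$
By monotonicity, $\int_0^{\pi/8}u^q\,d\theta\le\int_{\pi/8}^{\pi/4}u^q\,d\theta$. Hence, for any interval $J$ of radii,
$$
\int_{\{r\in J\}}au^q\,dx\le C\int_{\Sigma\cap\{r\in J\}}r^{-\kappa(q)}W^q\,d\sigma,
\qquad \kappa(q)=(q-2)(n-1)-\alpha . \tag{5}
$$

In cases B and C, the upper bound on $p$ says exactly that $\kappa(p)<2$. Choose $q>p$ with $\kappa(q)<2$, so that $r^{-\kappa(q)}\in L^{1+\varepsilon}_{\rm loc}(\mathbb R^2)$ for some $\varepsilon>0$. In case A+, take any $q>p$; the weight is then bounded on $\Omega$. Hölder's inequality, (4) and (5) give
$$
\int_{\{r<L\}}au^q\le C_L\|u\|^q .
$$
In case C, the lower bound on $p$ says exactly that $\kappa(p)>0$, and (4) and (5) also give
$$
\int_{\{r>L\}}au^p\le CL^{-\kappa(p)}\|u\|^p .
$$
A bounded sequence in $K_+$ has an almost everywhere convergent subsequence. By these bounds and Vitali's theorem, that subsequence converges in $L^p_a$. This proves (i).

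In every case $K$ is a cone and the range of exponents is open. So for some $q>p$,
$$
|u|_p+|u|_q\le C\|u\|\qquad(u\in K). \tag{6}
$$

### 3.2. Invariance

**Lemma 4.** *Let $\mu>0$, and let $f$ be monotone, Lipschitz and compactly supported in $\mathbb R^N$. Then the solution $v\in H$ of $-\Delta v+\mu v=f$ in $\Omega$ is monotone.*

*Proof.* The function $v$ is nonnegative by the maximum principle and $G$-invariant by uniqueness. It is $C^2$ in $\Omega$, is continuous on $\mathbb R^N$, and tends to $0$ at infinity. (In case C, it is the convolution of $f$ with an integrable kernel.)

Suppose $v$ is not monotone. Then $v(x)-v(x')$ attains a positive maximum on the closed set $\{x\preceq x'\}$. At a maximizing pair we have $v(x)>0$, so $x\in\Omega$, and hence $x'\in\Omega$. The two points lie in different orbits. Thus $r_0=|x|=|x'|>0$ and $\pm\theta(x)<\pm\theta(x')$.

This strict inequality survives small movements of either point on the sphere of radius $r_0$. So, on that sphere, $v$ has a local maximum at $x$ and a local minimum at $x'$. Its spherical Laplacian is therefore $\le0$ at $x$ and $\ge0$ at $x'$.

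The function $d(s)=v(sx/r_0)-v(sx'/r_0)$ is also maximal at $s=r_0$. Therefore
$$
\Delta v(x)-\Delta v(x')\le d''(r_0)+\frac{N-1}{r_0}d'(r_0)\le0 .
$$
The equation now gives $f(x)-f(x')\ge\mu\,(v(x)-v(x'))>0$, contradicting the monotonicity of $f$. $\blacksquare$

To prove (ii), let $u\in K$. The functions $f=au^{p-1}$ and $f_k=\min(f,k)1_{\{1/k<r<k\}}$ are monotone. Let $v_k\in H$ solve $-\Delta v_k+\lambda v_k=f_k$.

Regard $f_k$ as a function of $(r,\theta)$, extend it to $\theta\in\mathbb R$ by its endpoint values, and mollify in these two variables at scale $\varepsilon$. This gives monotone, Lipschitz, compactly supported functions that converge to $f_k$ in $L^2(\mathbb R^N)$. Apply Lemma 4 to them with $\mu=\lambda+\varepsilon$. The solutions converge to $v_k$ in $H$ as $\varepsilon\to0$, so $v_k\in K$.

By Hölder's inequality and (6),
$$
\|v_k\|^2\le\int_\Omega fv_k\le C|u|_p^{p-1}\|v_k\| .
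$$
So a subsequence of $(v_k)$ converges weakly to an element of $K$. Since $f\eta\in L^1$ for every $\eta\in V$, dominated convergence shows that this element satisfies (1). This proves (ii).

### 3.3. Proof of Theorem 3

*Existence.* In each case $\Omega$ contains an annulus centered at $0$. So $K$ contains a nonzero radial bump function, and large multiples of it have negative energy. Thus $c<\infty$ and Theorem 1 applies.

*Regularity.* Let $u$ be a ground state. Suppose $u\in L_a^{p+2\tau}$ for some $\tau\ge0$, as is true for $\tau=0$. Put $u_k=\min(u,k)$. Then $uu_k^\tau\in K$ and $uu_k^{2\tau}\in V$. By (6), the chain rule and the equation,
$$
|uu_k^\tau|_q^2\le C\|uu_k^\tau\|^2\le C(1+\tau)\langle u,uu_k^{2\tau}\rangle\le C(1+\tau)\int_\Omega au^{p+2\tau}.
$$
Letting $k\to\infty$ gives $u\in L_a^{q(1+\tau)}$, so the exponent has increased by at least $q-p$. By iteration, $u\in L^m_a$ for arbitrarily large $m$.

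Since $a$ is bounded on bounded sets, $au^{p-1}$ lies in every $L^m$, $m<\infty$, on such sets. The linear theory shows that $u$ is locally Hölder continuous, and then that it is a classical solution. It is positive by the strong maximum principle.

*Symmetry breaking.* We have $\Delta(|y|^2|z|^2)=Nr^2$ and $\Delta r^4=4(N+2)r^2$. Hence
$$
\psi=\frac{|y|^2|z|^2}{r^4}-\frac N{4(N+2)}=\frac{\sin^22\theta}4-\frac N{4(N+2)}
$$
is a spherical harmonic of degree four. It has mean zero and eigenvalue $4(N+2)$, and it increases with $\theta$. Multiply it by a positive constant so that $\psi^2$ has mean one on the sphere.

Suppose that $a$ and a $K_+$-ground state $u$ are radial. Since $u/r\in L^2$, the function $u_\varepsilon=u(1+\varepsilon\psi)$ lies in $K_+$ for small $\varepsilon>0$. Integrating over spheres,
$$
\|u_\varepsilon\|^2=(1+\varepsilon^2)\|u\|^2+4(N+2)\varepsilon^2\int_\Omega\frac{u^2}{r^2}
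\le\|u\|^2\Big(1+\varepsilon^2+\frac{4(N+2)}\beta\varepsilon^2\Big),
$$
$$
|u_\varepsilon|_p^2=|u|_p^2\big(1+(p-1)\varepsilon^2+O(\varepsilon^3)\big).
$$
By Remark 2, $R(u_\varepsilon)\le R(u)$. Letting $\varepsilon\to0$ gives $p-2\le4(N+2)/\beta$. $\blacksquare$

### 3.4. Two points in the statement of [CM, Theorem 4.1]

First, our definition of $\theta$ makes $a$ symmetric under the exchange of $y$ and $z$. This is assumed in [CM, Proposition 4.2], though not repeated in their theorem. It is necessary, since $a=-\Delta u/u^{p-1}$ for a positive solution $u\in K_\pm$.

Second, part 2-b of that theorem is printed with the condition $p>4(N+2)/\beta$. Its proof invokes their Theorem 8.1, which has $p-2$ on the left, as we do.

The printed condition is a misprint. On a thin annulus with $a=1$ it would allow every $p>2$, whereas ground states are radial for $p$ near $2$. To see this, let $\Lambda_1<\Lambda_2$ be the first two Dirichlet eigenvalues. Write a ground state as $u=\rho w$, so that $\|w\|=1$ and $-\Delta w=M^{-p}w^{p-1}$.

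Testing $R$ with the first eigenfunction, which is radial, gives $\limsup_{p\downarrow2}M^{-p}\le\Lambda_1$. By §3.1, $w$ is bounded in every $L^m$ with $m<\infty$, and hence in $L^\infty$, uniformly as $p\downarrow2$. Since $u^{p-2}=M^{-p}w^{p-2}$, we get $(p-1)\|u\|_{L^\infty}^{p-2}<\Lambda_2$ for $p$ near $2$.

For any rotation $O$, the function $h=u-u\circ O$ is orthogonal to the first eigenfunction. Therefore
$$
\Lambda_2\int h^2\le\int|\nabla h|^2\le(p-1)\|u\|_{L^\infty}^{p-2}\int h^2 ,
$$
which forces $h=0$. So $u$ is radial.
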